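\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathfrak{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\addN}{\operatorname{add}(\mathcal{N})}

\begin{document}

\title[De Finetti's theorem and the problem of measure]
{The de Finetti--Hewitt--Savage theorem\\ and the problem of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
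De Finetti's theorem represents an exchangeable sequence of random variables as a mixture of independent and identically distributed sequences. Hewitt and Savage asked whether it is valid in every measurable space. Dubins and Freedman refuted this using the axiom of choice, while Alam proved the theorem for all sequences with a Radon marginal.

We show that the unrestricted theorem is a form of the problem of measure. In ZF with dependent choice, it holds in all separable metric spaces if and only if every set of reals is Lebesgue measurable. In the Solovay model $L(\R)$ it holds in every measurable space, with no hypothesis at all. A positive answer to the question of Hewitt and Savage is thus equiconsistent with an inaccessible cardinal.

In ZFC we settle what happens when ``Radon'' is weakened to ``perfect'' or to ``tight''. For perfect marginals, the theorem is equivalent to the existence of an extension of Lebesgue measure to all sets. For tight marginals it is false, since it fails for the Borel sets of a first countable compact Hausdorff space. It does hold for tight marginals on spaces of small weight, and its validity in $[0,1]^{\omega_1}$ is independent of ZFC.
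\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=(X_n)_{n\in\N}$ be a sequence of random variables on a probability space $(\Omega,\mathcal F,\PP)$, with values in a measurable space $(S,\cS)$, the \emph{state space}. We say that $X$ is \emph{exchangeable} if permuting finitely many terms does not change its law, and we call the law of $X_1$ its \emph{marginal}. Topological spaces carry their Borel sigma algebras unless we say otherwise. The set $\Prob(S)$ of probability measures on $(S,\cS)$ carries the sigma algebra generated by the maps $m\mapsto m(B)$, $B\in\cS$.

\begin{definition}
The sequence $X$ is a \emph{mixture} if there is a probability measure $\Pi$ on $\Prob(S)$ such that
\begin{equation}\label{mixture}
\PP(X_1\in B_1,\dots,X_k\in B_k)=\int_{\Prob(S)}m(B_1)\cdots m(B_k)\,d\Pi(m)
\end{equation}
for all $k$ and all $B_1,\dots,B_k\in\cS$. It is \emph{conditionally i.i.d.} if there is a $\Prob(S)$-valued random variable $\nu$ such that the conditional law of $X$ given $\nu$ is $\nu^{\N}$. The space $(S,\cS)$ is \emph{presentable} if every exchangeable sequence in it is a mixture.
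\end{definition}

The classical result, which goes back to de Finetti \cite{deF}, is the following. See \cite[Section 1.1]{Kal} for a proof.

\begin{theorem}[de Finetti]\label{classical}
An exchangeable sequence in a standard Borel space is conditionally i.i.d., and it satisfies \eqref{mixture} for a unique $\Pi$.
\end{theorem}

In 1955, Hewitt and Savage \cite{HS} proved that the Baire sigma algebra of a compact Hausdorff space is presentable, and asked whether every measurable space is. Varadarajan \cite{Var} added the analytic spaces to the list. In 1979, Dubins and Freedman \cite{DF} used transfinite induction to produce a separable metric space that is not presentable. Freedman \cite{Fre} then found a mixture that is not conditionally i.i.d., and Dubins \cite{Dub} an exchangeable law that is singular to all mixtures.

Later work placed the hypotheses on the law instead of the space. Ressel \cite{Res} and Winkler \cite{Win} treated Radon joint laws, and Fremlin \cite[459H]{F4} relaxed the assumption on the joint law. Alam \cite{Alam} showed that a Radon marginal on a Hausdorff space suffices. Potaptchik, Roy and Schrittesser \cite{PRS} took up the conditional form under the same hypothesis, and Towsner \cite{Tow} obtained functional representations of arrays with compact marginals. For marginals that are merely tight, the representation in \cite{Alam} concerns only continuous test functions.

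Alam also suggested that the generality of de Finetti's theorem may be tied to the axioms of set theory. Our first result identifies the axioms needed for the theorem in full generality. Write $\lambda$ for Lebesgue measure on the Borel sets of $[0,1]$, and consider two forms of the problem of measure.
\begin{enumerate}[leftmargin=3.5em]
\item[(LM)] Every set of reals is Lebesgue measurable.
\item[(TM)] For every set $A$ and every surjection $g\colon A\to[0,1]$, there is a probability measure $m$, defined on all subsets of $A$, with $m(g^{-1}B)=\lambda(B)$ for all Borel $B$.
\end{enumerate}
Recall that a probability measure $\mu$ on $(S,\cS)$ is \emph{perfect} if, for every measurable map $f$ from $S$ to a Polish space, $f(S)$ contains a Borel set $B$ with $\mu(f^{-1}B)=1$. We write DC for the principle of dependent choice.

\begin{theorem}[$\mathrm{ZF}+\mathrm{DC}$]\label{main}\leavevmode
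\begin{enumerate}[\rm(i)]
\item Every separable metric space is presentable if and only if \textup{(LM)} holds.
\item Every exchangeable sequence with a perfect marginal, in any measurable space, is a mixture if and only if \textup{(TM)} holds.
\item Every measurable space is presentable if and only if both \textup{(LM)} and \textup{(TM)} hold.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{solovay}
In the Solovay model $L(\R)$, every measurable space is presentable. The theory $\mathrm{ZF}+\mathrm{DC}+{}$``every measurable space is presentable'' is equiconsistent with $\mathrm{ZFC}+{}$``there is an inaccessible cardinal''.
\end{theorem}

Our remaining results are theorems of ZFC. A Radon measure is both perfect and tight, and one may ask whether either property can replace Radonness in Alam's theorem. For perfectness, Theorem \ref{main}(ii) gives the answer. With the axiom of choice every surjection has a right inverse, so (TM) just says that $\lambda$ extends to a measure on all subsets of $[0,1]$. This fails under the continuum hypothesis \cite{BK}, and it is equiconsistent with a measurable cardinal \cite{Sol71}. For tightness the answer is negative outright: the theorem of Hewitt and Savage is false for Borel sets.

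\begin{theorem}\label{compact}
There are a first countable compact Hausdorff space $K$, a Borel probability measure $Q$ on $K^\N$ invariant under all permutations of the coordinates, and an event $E$ in the product sigma algebra, such that $Q(E)=1$ while $m^\N(E)=0$ for every $m\in\Prob(K)$. In particular, $K$ is not presentable. Neither is $[0,1]^\kappa$ for any $\kappa\ge\cc=2^{\aleph_0}$.
\end{theorem}

Tightness does suffice on spaces that are not too large. Let $\addN$ be the least number of Lebesgue null sets whose union is not null.

\begin{theorem}\label{small}
Let $S$ be a Hausdorff space whose compact subsets all have weight less than $\addN$. Then every exchangeable sequence in $S$ with a tight marginal is a mixture.
\end{theorem}

Martin's axiom implies $\addN=\cc$ \cite{MS}. Since it is consistent with both $\cc=\aleph_1$ and $\cc>\aleph_1$, we obtain the following.

\begin{corollary}\label{cubes}
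Under Martin's axiom, $[0,1]^\kappa$ is presentable if and only if $\kappa<\cc$. The presentability of $[0,1]^{\omega_1}$ is independent of \textup{ZFC}.
\end{corollary}

Section \ref{proofs} contains three further exact statements in ZFC. The universally measurable sets form the largest class of presentable sets with the usual closure properties (Theorem \ref{class}). The conditional form of de Finetti's theorem characterizes perfect sample spaces (Theorem \ref{sample}). Finally, unless (TM) holds, de Finetti's theorem fails for \emph{every} complete marginal that is not purely atomic (Theorem \ref{complete}).

\subsection{The intuition behind the proofs}
Choose $t$ uniformly from $[0,1]$, and then sample points $(t,y_1),(t,y_2),\dots$ independently and uniformly from the vertical segment over $t$. The only possible components of this exchangeable sequence are the measures $\delta_t\otimes\lambda$. Each of them lives on a set that is null for the marginal. We may therefore hope to alter every segment, so that it no longer carries $\delta_t\otimes\lambda$, without disturbing the law of the sequence.

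There are two ways to do this. A segment may be left with too few points, or it may be given too many measurable sets. We show that the first can be arranged starting from any non-measurable set, and the second whenever (TM) fails. Conversely, a reduction to countably many measurable sets shows that (LM) and (TM) together leave no obstruction. Compactness does not help, because a set with too few points on each segment can be retopologized as an open subset of a compact space.

The idea of leaving countably many points in each fibre is due to Dubins and Freedman \cite{DF}. The method of refining a topology comes from Juh\'asz, Kunen and Rudin \cite{JKR} and van Douwen \cite{vD}; a compact non-Radon space is obtained in this way in \cite[439K]{F4}. The proof of Theorem \ref{small} adapts the classical argument, by measurable envelopes, that analytic sets are measurable. Theorem \ref{complete} exploits the fact that a sequence with absolutely continuous finite-dimensional laws can have singular components, a phenomenon studied by Berti, Pratelli and Rigo \cite{BPR}. The constructions themselves are collected in the appendices.

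\section{The scope of the de Finetti--Hewitt--Savage theorem}\label{proofs}

We begin with notation. The image of a measure $m$ under a map $f$ is $f_*m$. A subset of a probability space is \emph{thick} if it meets every measurable set of positive measure. A thick set $A$ carries the \emph{trace measure}, which gives $B\cap A$ the measure of $B$. We use the \emph{isomorphism theorem} \cite[17.41]{Kec}: a probability measure on a standard Borel space that vanishes on points is carried to $\lambda$ by a Borel isomorphism onto $[0,1]$.

Until the end of the proof of Theorem \ref{main} we work in $\mathrm{ZF}+\mathrm{DC}$. This theory suffices for Theorem \ref{classical}, the isomorphism theorem, Lusin's theorem and countable products of probability spaces.

A \emph{statistic} is a measurable map $f$ from $S$ to a Polish space $Y$. If $X$ is exchangeable, then so is $(f(X_n))_n$, and we write $\pi_f$ for its mixing measure on $\Prob(Y)$. A family of statistics is \emph{cofinal} if every statistic is a Borel function of one of its members. If $\mathcal G$ generates $\cS$, then the statistics $(1_{B_n})_n\colon S\to2^\N$ with $B_n\in\mathcal G$ are cofinal, since every statistic is measurable with respect to countably many generators.

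\begin{proposition}\label{criterion}
An exchangeable sequence is a mixture if and only if, for every statistic $f$, the set $f_*\Prob(S)=\{f_*m:m\in\Prob(S)\}$ is thick for $\pi_f$. It is enough to check this on a cofinal family.
\end{proposition}

\begin{proof}
Suppose $f=h\circ g$ with $h$ Borel. Then $f_*=h_*\circ g_*$, and $h_*$ carries $\pi_g$ to $\pi_f$ by the uniqueness in Theorem \ref{classical}. So thickness passes from $g$ to $f$, which proves the last assertion.

If $\Pi$ satisfies \eqref{mixture}, then $f_*$ carries $\Pi$ to $\pi_f$, again by uniqueness. Hence every Borel set that misses $f_*\Prob(S)$ is $\pi_f$-null.

Conversely, assume the thickness condition. Countably many statistics are the coordinates of a single one. So the sets $f_*^{-1}(H)$, with $f$ a statistic and $H$ Borel, form a sigma algebra, which is the sigma algebra of $\Prob(S)$. Put
\[
\Pi\bigl(f_*^{-1}(H)\bigr)=\pi_f(H).
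\]
By the first paragraph, countably many such expressions can be rewritten in terms of one statistic $g$ without changing the numbers on the right. If $g_*^{-1}(H)=g_*^{-1}(H')$, then $H\triangle H'$ misses a thick set and is $\pi_g$-null. If the two preimages are disjoint, then $H\cap H'$ is null for the same reason. Thus $\Pi$ is well defined and countably additive. The statistic $(1_{B_1},\dots,1_{B_k})$ gives \eqref{mixture}.
\end{proof}

\begin{corollary}\label{lifts}
Let $\mu\in\Prob(S)$. Suppose that for each $f$ in a cofinal family there is a Borel set $B$ with $\mu(f^{-1}B)=1$, such that every probability measure carried by $B$ belongs to $f_*\Prob(S)$. Then every exchangeable sequence with marginal $\mu$ is a mixture.
\end{corollary}

\begin{proof}
We have $\int\nu(B)\,d\pi_f(\nu)=\mu(f^{-1}B)=1$, so $\pi_f$-almost every $\nu$ is carried by $B$.
\end{proof}

\begin{remark}
If $\mu$ is Radon, then each statistic $f$ is continuous on each of a sequence of compact sets $K_r$ with $\mu(\bigcup_rK_r)=1$. Every probability measure on $f(K_r)$ is the image of a Radon measure on $K_r$. Corollary \ref{lifts} thus recovers the representation \eqref{mixture} for Radon marginals from \cite{Alam}.
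\end{remark}

The next lemma isolates the obstruction found by Dubins and Freedman.

\begin{lemma}\label{fibres}
Let $T$ and $Y$ be Polish, and let $S\subseteq T\times Y$ have countable sections $S_t=\{y:(t,y)\in S\}$. Give $S$ any sigma algebra containing the relatively Borel sets. Let $E\subseteq S^\N$ be the set of sequences whose first coordinates are all equal and whose second coordinates are pairwise distinct. Then $m^\N(E)=0$ for every $m\in\Prob(S)$. Hence no sequence that lies in $E$ almost surely is a mixture.
\end{lemma}

\begin{proof}
Suppose $m^\N(E)>0$. An i.i.d.\ sequence in $T$ can be constant with positive probability only if its law is a point mass. So $m$ is carried by one countable section, and some point has positive mass. That point is almost surely sampled twice, a contradiction. For the last assertion, \eqref{mixture} and the monotone class theorem give $\PP(X\in E)=\int m^\N(E)\,d\Pi(m)$.
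\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first note that (LM) makes every probability measure $\mu$ perfect. Indeed, by the isomorphism theorem, it makes every subset of a Polish space measurable for every Borel probability measure. For a statistic $f$, the set $f(S)$ is then both measurable and thick for $f_*\mu$.

(i) Assume (LM), let $S$ be separable metric, and let $\mu\in\Prob(S)$. Let $(U_n)$ be a base and $f=(1_{U_n})_n$. This one statistic generates $\cS$, so it is cofinal. Choose a Borel set $B\subseteq f(S)$ with $\mu(f^{-1}B)=1$. If $\nu$ is carried by $B$, then $f(S)$ is thick for $\nu$. Hence $m(f^{-1}D)=\nu(D)$ defines $m\in\Prob(S)$ with $f_*m=\nu$, and Corollary \ref{lifts} applies.

If (LM) fails, Lemma \ref{split} gives $A\subseteq[0,1]$ such that $A$ and $A^c=[0,1]\setminus A$ are both thick. In the notation of Appendix \ref{appA}, give $A^J\times(A^c)^J$ the product of the trace measures. On this space the maps $\Phi_n$ are random variables with values in the separable metric space $S(A,A^c)$. By Lemma \ref{pairs}(a), they are exchangeable and almost surely form a sequence in the event $E$ of Lemma \ref{fibres}. By Lemma \ref{pairs}(b), all sections of $S(A,A^c)$ are countable. So this space is not presentable.

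(ii) Assume (TM). Let $\mu$ be perfect, let $f$ be a statistic, and choose a Borel set $B\subseteq f(S)$ with $\mu(f^{-1}B)=1$. Any probability measure $\nu$ carried by $B$ equals $h_*\lambda$ for some Borel map $h\colon[0,1]\to B$. The set
\[
A=\{(x,s)\in[0,1]\times S: h(x)=f(s)\}
\]
projects onto $[0,1]$. Apply (TM) to this projection, and let $m$ be the image in $S$ of the resulting measure. Then $f_*m=h_*\lambda=\nu$, and Corollary \ref{lifts} applies.

Conversely, let $g\colon A\to[0,1]$ be a surjection. Put $S=[0,1]\times A$ and $\varphi(t,a)=(t,g(a))$. Let $\cS$ consist of the sets that agree with $\varphi^{-1}(B)$ outside $T_0\times A$, for some Borel $B\subseteq[0,1]^2$ and some countable $T_0\subseteq[0,1]$. Similarly, put
\[
\Omega=[0,1]\times A^\N,\qquad \psi(t,(a_n)_n)=(t,(g(a_n))_n).
\]
Call a subset of $\Omega$ measurable if it agrees with $\psi^{-1}(B)$ outside $T_0\times A^\N$, for some Borel $B$ and countable $T_0$, and give it probability $(\lambda\otimes\lambda^\N)(B)$. This defines a probability space, because $\psi$ is onto and $\lambda(T_0)=0$. The variables $X_n=(t,a_n)$ are measurable and exchangeable.

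Their marginal is perfect. Indeed, each statistic has the form $h\circ\varphi$, with $h$ Borel, outside some $T_0\times A$. Its range therefore contains $h(([0,1]\setminus T_0)\times[0,1])$. By Lusin's theorem, this set contains a $\sigma$-compact set of full measure.

The measure $\pi_\varphi$ is carried by the compact set $\{\delta_t\otimes\lambda:t\in[0,1]\}$. If $X$ is a mixture, Proposition \ref{criterion} yields $m\in\Prob(S)$ and $t$ with $\varphi_*m=\delta_t\otimes\lambda$. Every subset of $\{t\}\times A$ belongs to $\cS$, so $D\mapsto m(\{t\}\times D)$ is the measure required by (TM).

(iii) Necessity follows from (i) and (ii). Sufficiency follows from (ii) and the first paragraph of the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solovay}]
From an inaccessible cardinal, Solovay \cite[Theorem 1]{Sol70} constructed a model of $\mathrm{ZF}+\mathrm{DC}+\mathrm{(LM)}$ with the following property.
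\begin{enumerate}
\item[$(*)$] For every family $(R_x)_{x\in[0,1]}$ of nonempty sets of reals, there is a Borel function $h$ such that $h(x)\in R_x$ for almost every $x$.
\end{enumerate}
Its inner model $L(\R)$ has the same reals, hence the same Borel sets and functions, and so satisfies (LM) and $(*)$. It is standard that $L(\R)$ also satisfies DC, and that in it every nonempty set is a surjective image of $\theta\times\R$ for some ordinal $\theta$.

We verify (TM) in $L(\R)$. Let $g\colon A\to[0,1]$ and $\sigma\colon\theta\times\R\to A$ be surjections. For $x\in[0,1]$, let $\xi(x)$ be the least $\xi$ such that $g(\sigma(\xi,r))=x$ for some $r$, and put
\[
R_x=\{r\in\R: g(\sigma(\xi(x),r))=x\}.
\]
Take $h$ from $(*)$ and set $s(x)=\sigma(\xi(x),h(x))$. Then $g(s(x))=x$ almost everywhere. For $D\subseteq A$, let $m(D)$ be the Lebesgue measure of $s^{-1}(D)$, which exists by (LM). This $m$ is as required. By Theorem \ref{main}(iii), every measurable space is presentable in $L(\R)$.

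Conversely, presentability of all spaces implies (LM). By Shelah's theorem \cite{She}, $\mathrm{ZF}+\mathrm{DC}+\mathrm{(LM)}$ implies that $\omega_1$ is inaccessible in $L$.
\end{proof}

From now on we work in ZFC.

\begin{proof}[Proof of Theorem \ref{compact}]
Take $Z=[0,1]^2$, the locally compact space $S\subseteq Z$ and the measure $Q$ from Proposition \ref{refinement}. Let $S^+=S\cup\{\infty\}$ be the one-point compactification, and put
\[
K=\{(s,s):s\in S\}\cup(\{\infty\}\times Z)\subseteq S^+\times Z.
\]
The inclusion $S\to Z$ is continuous, so $K$ is closed, and hence compact Hausdorff. The first piece is an open copy of $S$, which we identify with $S$.

We check first countability at $(\infty,z)$. Let $W$ be a compact open neighborhood of $z$ in $S$ if $z\in S$, and let $W=\emptyset$ otherwise. If $F\subseteq S$ is compact, then $F\setminus W$ is compact in $Z$ and omits $z$, so it misses all small balls $O$ about $z$. Hence the sets $K\cap((S^+\setminus W)\times O)$, with $O$ of rational radius, form a local base.

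Regard $Q$ as a Borel measure on $K^\N$, and let $E\subseteq S^\N$ be the event of Lemma \ref{fibres}. Then $Q(E)=1$. If $m\in\Prob(K)$ and $m^\N(E)>0$, then $m(S)=1$, which contradicts that lemma. Finally, $K$ is first countable and has $\cc$ points, so its weight is at most $\cc$. It therefore embeds as a closed subset of $[0,1]^\kappa$ for each $\kappa\ge\cc$, and the same $Q$ and $E$ work there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\mu$ be the marginal, and choose compact sets $K_r$ with $\mu(\bigcup_rK_r)=1$. The statistics $f=(1_{U_n})_n$ with $U_n$ open are cofinal. For such an $f$, apply Proposition \ref{envelopes} to $K_r$ and the measure $f_*\mu$. We obtain Borel sets $B_r$ such that $f(K_r)\setminus B_r$ is null and every probability measure carried by $B_r$ lies in $f_*\Prob(S)$.

Put $B=\bigcup_rB_r$, so that $\mu(f^{-1}B)=1$. A probability measure carried by $B$ is a countable convex combination of measures carried by the $B_r$, so it too lies in $f_*\Prob(S)$. Now apply Corollary \ref{lifts}.
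\end{proof}

The construction behind Theorem \ref{main}(i) is explicit, so it also gives information in ZFC.

\begin{theorem}\label{class}
Let $\Gamma$ be a class of subsets of Polish spaces that contains the Borel sets and is closed under complements, countable unions and Borel preimages. Then all members of $\Gamma$ are presentable if and only if they are all universally measurable.
\end{theorem}

\begin{proof}
A probability measure on a universally measurable set is carried by a Borel subset, to which Theorem \ref{classical} applies. If some member of $\Gamma$ is not universally measurable, the set $A$ given by Lemma \ref{split} is in $\Gamma$. So is $S(A,A^c)$, by Lemma \ref{pairs}(c), and we have seen that this space is not presentable.
\end{proof}

For example, if $V=L$, there is a non-measurable $\mathbf\Delta^1_2$ set, and hence a $\mathbf\Delta^1_2$ set that is not presentable.

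\begin{theorem}\label{sample}
A probability space $(\Omega,\mathcal F,\PP)$ is perfect if and only if every exchangeable sequence that is defined on $(\Omega^\N\times[0,1],\PP^\N\otimes\lambda)$ and takes values in a separable metric space is conditionally i.i.d.
\end{theorem}

\begin{proof}
Products of perfect probability measures are perfect \cite{RN}. So if $\PP$ is perfect, the marginal of such a sequence is carried by a subset of the state space that is Borel in its completion. Theorem \ref{classical} applies.

Suppose $\PP$ is not perfect. Then there is a statistic $h$ on $\Omega$ whose range is not measurable for $h_*\PP$. Apply Lemma \ref{split} to this range to obtain $M$, $\iota$ and $A$. For almost every $(\omega_i)\in\Omega^\N$, infinitely many of the values $h(\omega_i)$ fall in $M$. Apply $\iota$ to these values in order, and reindex them by $J=\N\times\N$. This gives independent uniform variables $a_j$ with values in $A$. On the exceptional null event we give them a fixed value in $A$.

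Identify the factor $([0,1],\lambda)$ with $([0,1]^J,\lambda^J)$, and call its coordinates $b_j$. Then $X_n=\Phi_n(a,b)$ is an exchangeable sequence in $S=S(A,[0,1])$.

Suppose it is conditionally i.i.d.\ with random measure $\nu$. By Lemma \ref{pairs}(a) and the strong law of large numbers, almost surely
\begin{equation}\label{directing}
\nu(D\cap S)=(\delta_{t(a,b)}\otimes u)(D)
\end{equation}
for all $D$ in a countable generating algebra, and hence for all Borel $D$. The set $(A^c)^J$ is thick, since it carries a product of trace measures whose image is $\lambda^J$. By Fubini's theorem, \eqref{directing} therefore holds at some sample point with $b\in(A^c)^J$. At that point, the section of $S$ over $t=t(a,b)$ is countable, by Lemma \ref{pairs}(b). Taking $D=\{t\}\times(2^\N\setminus S_t)$ in \eqref{directing} gives $0=1$.
\end{proof}

Our last theorem shows how widely de Finetti's theorem fails without (TM). It applies to Lebesgue measure on the Lebesgue measurable sets, to the completion of every atomless Radon measure, and to every atomless Loeb space.

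\begin{theorem}\label{complete}
Assume that $\lambda$ has no extension to a measure on all subsets of $[0,1]$. Let $(S,\cS,\mu)$ be a complete probability space. Then all exchangeable sequences with marginal $\mu$ are mixtures if and only if $\mu$ is purely atomic. If it is not, there is a counterexample in which $(X_1,\dots,X_n)$ has a density with respect to $\mu^n$ for every $n$.
\end{theorem}

\begin{proof}
If $\mu$ is purely atomic, then each $f_*\mu$ is carried by a countable subset of $f(S)$, and Corollary \ref{lifts} applies.

Otherwise, take the sequence and the statistic $r$ of Proposition \ref{densities}, and suppose the sequence is a mixture. By Proposition \ref{criterion}, there are $m\in\Prob(S)$ and $\varepsilon$ with $r_*m=c\,v_\varepsilon+(1-c)\delta_0$. Choose a Borel set $N\subseteq\{-1,1\}^\N$ with $v(N)=0$ and $v_\varepsilon(N)=1$. Then $r^{-1}(N)$ is $\mu$-null, so all its subsets belong to $\cS$. Hence
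\[
D\longmapsto c^{-1}\,m\bigl(r^{-1}(D\cap N)\bigr)
\]
extends $v_\varepsilon$ to all subsets of $\{-1,1\}^\N$. Since $v_\varepsilon$ vanishes on points, the isomorphism theorem turns this into an extension of $\lambda$, contrary to assumption.
\end{proof}

\section{Summary and concluding remarks}

The table records the status of de Finetti's theorem under each hypothesis. The first four rows refer to ZFC, and the last two to $\mathrm{ZF}+\mathrm{DC}$.

\begin{center}
\begin{tabular}{ll}
\hline
Hypothesis & Status\\
\hline
Radon marginal & true \cite{Alam}\\
tight marginal & false, even on compact spaces\\
tight marginal, weight $\aleph_1$ & independent\\
perfect marginal & equivalent to (TM)\\
separable metric space & equivalent to (LM)\\
none & equivalent to (LM) and (TM) together\\
\hline
\end{tabular}
\end{center}

We leave two questions open.
\begin{enumerate}
\item What is the least $\kappa$ for which $[0,1]^\kappa$ is not presentable? We have shown that $\addN\le\kappa\le\cc$, which determines it under Martin's axiom but not in general.
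\item Does (LM) imply (TM) in $\mathrm{ZF}+\mathrm{DC}$? Equivalently, does de Finetti's theorem for separable metric spaces imply the theorem for all measurable spaces?
\end{enumerate}

\appendix

\section{On state spaces built from a non-measurable set}\label{appA}

This appendix uses only $\mathrm{ZF}+\mathrm{DC}$.

\begin{lemma}\label{split}
Let $m$ be a Borel probability measure on a Polish space, and let $H$ be a set that is not $m$-measurable. There are a Borel set $M$ with $m(M)>0$ and a Borel isomorphism $\iota\colon M\to[0,1]$ carrying $m(\,\cdot\mid M)$ to $\lambda$, such that $A=\iota(H\cap M)$ and its complement are both thick.
\end{lemma}

\begin{proof}
Choose Borel sets $H_0\subseteq H\subseteq H_1$ realizing the inner and outer measure of $H$, and put $M=H_1\setminus H_0$. Then $m(M)>0$, and every Borel subset of $M\cap H$ or of $M\setminus H$ is null. In particular, the points of $M$ are null. The isomorphism theorem provides $\iota$.
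\end{proof}

Put $J=\N\times\N$ and $T=([0,1]^2)^J$, and let $u$ be the fair coin-tossing measure on $2^\N$. For $a,b\in[0,1]^J$, define
\begin{align*}
t(a,b)&=\bigl(\min(a_j,b_j),\max(a_j,b_j)\bigr)_{j\in J}\in T,\\
y_n(a,b)&=\bigl(1_{\{a_{n,k}<b_{n,k}\}}\bigr)_{k\in\N}\in2^\N,
\end{align*}
and let $\Phi_n=(t,y_n)$. Thus $t$ forgets the order within each pair, and the $y_n$ record it. For $A,B\subseteq[0,1]$, let
\[
S(A,B)=\bigcup_{n\in\N}\Phi_n(A^J\times B^J)\subseteq T\times2^\N.
\]

\begin{lemma}\label{pairs}\leavevmode
\begin{enumerate}[\rm(a)]
\item If all the $a_j$ and $b_j$ are independent and uniform, then $t,y_1,y_2,\dots$ are independent, and each $y_n$ has law $u$.
\item If $a\in A^J$, $b\in B^J$ and no $b_j$ lies in $A$, then the section of $S(A,B)$ over $t(a,b)$ is the countable set $\{y_n(a,b):n\in\N\}$.
\item The set $S(A,A^c)$ lies in the sigma algebra generated by the Borel sets and the continuous preimages of $A$.
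\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $(a_j,b_j)$ are independent. Within each pair, the order is a fair bit independent of the minimum and the maximum.

(b) Each pair in $t(a,b)$ has exactly one entry in $A$. So $(a,b)$ is the only point of $A^J\times B^J$ with this value of $t$.

(c) Write $t_j=(t_j^-,t_j^+)$. A point $(t,y)$ belongs to $S(A,A^c)$ exactly when two conditions hold. First, for every $j$ we have $t_j^-<t_j^+$, and exactly one of these numbers is in $A$. Second, for some $n$ we have $y(k)=1_A(t_{n,k}^-)$ for all $k$. All the quantifiers here are countable.
\end{proof}

\section{On Borel measures over compact and locally compact spaces}\label{appB}

\subsection{A locally compact space with countable sections}
Let $Z=[0,1]^2$. Let $P$ be the law on $Z^\N$ of $((t,y_n))_n$, where $t,y_1,y_2,\dots$ are independent and uniform. Let $E_0\subseteq Z^\N$ be the Borel set of sequences with a common first coordinate and pairwise distinct second coordinates, so that $P(E_0)=1$. We call the usual topologies on $Z$ and $Z^\N$ \emph{Euclidean}, and a bar denotes Euclidean closure.

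\begin{proposition}\label{refinement}
There is a set $S\subseteq Z$ with countable vertical sections, carrying a first countable, locally compact topology finer than the Euclidean one, with the following property. On $S^\N$, with the product of these topologies, there is a permutation invariant Borel probability measure $Q$ such that $Q(B\cap S^\N)=P(B)$ for every Borel set $B\subseteq Z^\N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the recursion.} Consider the pairs $(L,(D_i)_{i\in\N})$ in which $L\subseteq E_0$ is Borel, $P(L)>0$, and each $D_i$ is a countable subset of $Z^\N$. There are $\cc$ such pairs. List them as $(L_\alpha,(D_{\alpha,i})_i)$, $\alpha<\cc$, so that each occurs cofinally often.

Choose recursively points $z_\alpha=(z_{\alpha,n})_n\in L_\alpha$ whose common first coordinates $t_\alpha$ are all different. This is possible because the set of first coordinates of members of $L_\alpha$ is analytic and not null, and so has cardinality $\cc$. Put
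\[
S_\alpha=\{z_{\beta,n}:\beta<\alpha,\ n\in\N\},\qquad S=S_\cc.
\]
Every vertical section of $S$ is countable.

We topologize the sets $S_\alpha$ so that:
\begin{enumerate}[(a)]
\item the topology is finer than the Euclidean one;
\item each point has a countable local base of compact open sets;
\item $S_\beta$ is an open subspace of $S_\alpha$ whenever $\beta<\alpha$.
\end{enumerate}
At a limit stage, take the union of the earlier topologies as a base. To pass from $S_\alpha$ to $S_{\alpha+1}$, let
\[
I_\alpha=\{i: D_{\alpha,i}\subseteq(S_\alpha)^\N\text{ and }z_\alpha\in\overline{D_{\alpha,i}}\}.
\]
If $I_\alpha$ is empty, make the new points isolated. Otherwise choose points $d^k=(d^k_n)_n\in(S_\alpha)^\N$ that converge to $z_\alpha$ in the Euclidean topology, in such a way that for each $i\in I_\alpha$ we have $d^k\in D_{\alpha,i}$ for infinitely many $k$. By (a) and (b), the point $d^k_n$ has a compact open neighborhood $W_{k,n}$ in $S_\alpha$ of Euclidean diameter at most $2^{-k}$. As a base for $S_{\alpha+1}$, take the open subsets of $S_\alpha$ together with the sets
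\[
V_{l,n}=\{z_{\alpha,n}\}\cup\bigcup_{k\ge l}W_{k,n}\qquad(l,n\in\N).
\]
Each $V_{l,n}$ is compact, because a neighborhood of $z_{\alpha,n}$ contains all but finitely many of the $W_{k,n}$. Each Euclidean ball about $z_{\alpha,n}$ contains some $V_{l,n}$. So (a)--(c) are preserved. Moreover, $d^k\to z_\alpha$ in the new product topology.

\emph{Step 2: closed sets are nearly Euclidean closed.} Let $\mathcal I$ be the $\sigma$-ideal of subsets of $S^\N$ that can be covered by countably many sets $\overline F\setminus F$, with $F$ closed in $S^\N$. We claim that
\begin{equation}\label{ideal}
B\subseteq Z^\N\text{ Borel and }B\cap S^\N\in\mathcal I\quad\Longrightarrow\quad P(B)=0.
\end{equation}
Suppose $P(B)>0$, and let $F_1,F_2,\dots$ be closed in $S^\N$. Choose countable sets $D_i\subseteq F_i$ with $\overline{D_i}=\overline{F_i}$. Since $\cc$ has uncountable cofinality, all the $D_i$ lie in $(S_\alpha)^\N$ for all large $\alpha<\cc$. Fix such an $\alpha$ at which the pair $(B\cap E_0,(D_i)_i)$ is listed. Then $z_\alpha\in B\cap S^\N$.

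If $z_\alpha\in\overline{F_i}$, then $i\in I_\alpha$. A subsequence of $(d^k)$ then lies in $F_i$ and converges to $z_\alpha$ in $S^\N$, so $z_\alpha\in F_i$. Thus $z_\alpha$ belongs to none of the sets $\overline{F_i}\setminus F_i$. This proves \eqref{ideal}.

\emph{Step 3: the measure.} The sets $(B\cap S^\N)\triangle N$, with $B\subseteq Z^\N$ Borel and $N\in\mathcal I$, form a sigma algebra. It contains every closed set $F$, as we see by taking $B=\overline F$, and hence every Borel subset of $S^\N$. Put
\[
Q\bigl((B\cap S^\N)\triangle N\bigr)=P(B).
\]
By \eqref{ideal}, two choices of $B$ for the same set differ by a null set, and the choices for two disjoint sets have null intersection. So $Q$ is well defined and countably additive. A permutation of the coordinates is a homeomorphism for both topologies and preserves $P$. It therefore preserves $\mathcal I$ and $Q$.
\end{proof}

\subsection{Compact spaces of small weight}

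\begin{proposition}\label{envelopes}
Let $K$ be a nonempty compact Hausdorff space of weight less than $\addN$. Let $f=(1_{U_n})_n\colon K\to2^\N$, where the $U_n$ are open, and let $\rho\in\Prob(2^\N)$. There is a Borel set $B\subseteq2^\N$ such that $f(K)\setminus B$ is $\rho$-null, and every probability measure carried by $B$ is the image under $f$ of a Radon measure on $K$.
\end{proposition}

\begin{proof}
Let $\cC$ consist of the closures of the members of a base of size less than $\addN$. By regularity, each open set is a union of members of $\cC$. Give $\cC$ the discrete topology. For $x\in2^\N$ and $F=(F_n)_n\in\cC^\N$, put $K(x,F)=\bigcap_nH_n$, where
\[
H_n=\begin{cases}K\setminus U_n&\text{if }x_n=0,\\ F_n&\text{if }x_n=1\text{ and }F_n\subseteq U_n,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Then $f^{-1}\{x\}=\bigcup_FK(x,F)$. Each $H_n$ is compact and depends only on $(x_n,F_n)$. Hence $\{(x,F,p):p\in K(x,F)\}$ is closed in $2^\N\times\cC^\N\times K$, and
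\[
R=\{(x,F):K(x,F)\neq\emptyset\}
\]
is closed in $2^\N\times\cC^\N$.

For a finite sequence $s$ from $\cC$, let $A_s$ be the set of $x$ such that $(x,F)\in R$ for some $F$ extending $s$. Thus $A_\emptyset=f(K)$ and $A_s=\bigcup_{C\in\cC}A_{sC}$. Choose Borel sets $G_s$ with $A_s\subseteq G_s\subseteq\overline{A_s}$ and $\rho(G_s)=\rho^*(A_s)$. Choose a countable $\cC_s\subseteq\cC$ that maximizes the measure of
\[
G_s'=\bigcup_{C\in\cC_s}G_{sC}.
\]
Then $G_{sC}\setminus G'_s$ is null for every $C\in\cC$. By the isomorphism theorem, a union of fewer than $\addN$ many $\rho$-null sets is $\rho$-null. So $A_s\setminus G'_s$ is null. Since $G_s$ is a measurable envelope of $A_s$, the set $G_s\setminus G'_s$ is null too.

Choose a nonempty countable $\cC'\subseteq\cC$ that contains $\cC_s$ for every finite sequence $s$ from $\cC'$, and put
\[
B=G_\emptyset\setminus\bigcup\{G_s\setminus G'_s: s\text{ a finite sequence from }\cC'\}.
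\]
Then $B$ is Borel and $f(K)\setminus B$ is null. For $x\in B$, choose $F_1(x),F_2(x),\dots\in\cC'$ successively so that $x\in G_{F_1(x)\cdots F_n(x)}$ for every $n$. Always taking the first possibility in a fixed enumeration of $\cC'$ makes $x\mapsto F(x)$ a Borel map. Since $G_s\subseteq\overline{A_s}$, the point $(x,F(x))$ is a limit of points of $R$, and so belongs to $R$.

Let $\nu$ be carried by $B$. By Lusin's theorem, $\nu$ is a countable convex combination of probability measures, each carried by a compact set $L\subseteq B$ on which $F$ is continuous. It suffices to treat one of these. The set
\[
\{(x,p)\in L\times K:p\in K(x,F(x))\}
\]
is compact and projects onto $L$. By the Hahn--Banach and Riesz theorems, it carries a Radon probability measure whose first marginal is the given measure. On this set $f(p)=x$, so the second marginal is as required.
\end{proof}

\section{On exchangeable sequences with densities}\label{appC}

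Let $v$ be the uniform measure on $\{-1,1\}^\N$, and put $\theta_k=1/(2\sqrt k)$ for $k\ge1$. For $\varepsilon\in\{-1,1\}^\N$, let $v_\varepsilon$ be the product measure whose $k$th coordinate has mean $\varepsilon_k\theta_k$. It vanishes on points because $\theta_k\le1/2$. Since $\sum_k\theta_k^2=\infty$, it is singular to $v$, by Kakutani's theorem on product measures \cite{Kak}. Let $Y$ be $\{-1,1\}^\N$ with an isolated point $0$ added.

\begin{proposition}\label{densities}
Let $(S,\cS,\mu)$ be a probability space that is not purely atomic. There are a number $c\in(0,1]$, a statistic $r\colon S\to Y$ with $r_*\mu=cv+(1-c)\delta_0$, and an exchangeable sequence with marginal $\mu$, such that:
\begin{enumerate}[\rm(a)]
\item $(X_1,\dots,X_n)$ has a density with respect to $\mu^n$ for every $n$;
\item $\pi_r$ is carried by the compact set of measures $\nu_\varepsilon=cv_\varepsilon+(1-c)\delta_0$.
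\end{enumerate}
\end{proposition}

\begin{proof}
Choose a set $S_0$ of measure $c>0$ on which $\mu$ is atomless. Repeated halving gives a map $r\colon S_0\to\{-1,1\}^\N$ that carries $\mu(\,\cdot\mid S_0)$ to $v$. Put $r=0$ elsewhere.

The measure $\int v_\varepsilon^{\,n}\,dv(\varepsilon)$ is a product, over $k$, of measures on $\{-1,1\}^n$. With respect to the uniform measure, its $k$th factor has density
\[
\frac12\sum_{\eta=\pm1}\ \prod_{i=1}^n(1+\eta\theta_kx_i)
=\sum_{\substack{I\subseteq\{1,\dots,n\}\\|I|\text{ even}}}\theta_k^{|I|}\prod_{i\in I}x_i .
\]
The second moment of this density is at most $1+2^n\theta_k^4$. Since $\sum_k\theta_k^4<\infty$, the partial products form an $L^2$-bounded martingale. So $\int v_\varepsilon^{\,n}\,dv(\varepsilon)$ is absolutely continuous with respect to $v^n$. Expanding $\nu_\varepsilon^{\,n}$, we see that $\int\nu_\varepsilon^{\,n}\,dv(\varepsilon)$ has a density $p_n$ with respect to $(r_*\mu)^n$, and that $p_1=1$.

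Let $Q_n$ be the measure on $S^n$ with density $q_n(s)=p_n(r(s_1),\dots,r(s_n))$ with respect to $\mu^n$. These measures are symmetric and consistent, and $Q_1=\mu$. Moreover, $Q_{n+1}$ arises from $Q_n$ through the Markov kernel whose density with respect to $\mu$ is
\[
\frac{q_{n+1}(s,\cdot)}{\int q_{n+1}(s,s')\,d\mu(s')}.
\]
Where the denominator is zero or infinite, which happens on a $Q_n$-null set, we use the density $1$. The Ionescu Tulcea theorem, which is valid on arbitrary measurable spaces, gives a probability measure on $S^\N$ with finite-dimensional laws $Q_n$.

Its coordinate sequence $X$ is exchangeable and satisfies (a). The law of $(r(X_1),\dots,r(X_n))$ is $\int\nu_\varepsilon^{\,n}\,dv(\varepsilon)$, so (b) follows from the uniqueness in Theorem \ref{classical}.
\end{proof}

\end{document}
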